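\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bt}{\bar t}\newcommand{\bs}{\bar s}
\newcommand{\bu}{\bar u}\newcommand{\bv}{\bar v}
\newcommand{\htt}{\hat t}\newcommand{\hs}{\hat s}
\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathbb C}
\newcommand{\ff}{\mathfrak f}\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sx}{\mathsf x}\newcommand{\sy}{\mathsf y}
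\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\rvec}{|0\rangle}\newcommand{\lvec}{\langle0|}
\newcommand{\hZ}{\tfrac12\mathbb Z}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Pfaffian formula for the scalar product\\[2mm] of twisted $O(N)$ Bethe vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study closed spin chains with an $O(N)$-invariant $R$-matrix, $N\ge5$, and two twist matrices that
differ by a reflection. We prove that the scalar product of on-shell Bethe vectors of the two transfer
matrices is a single Pfaffian, whose order is twice the total number of Bethe roots. The result holds in
every rank of the series $B$ and $D$. The twists need not commute, and the two vectors may have different
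numbers of roots. The formula is an analog of the Slavnov determinant for the orthogonal Yangians. It also
gives the form factors of a $\mathbb Z_2$ string operator.
\end{abstract}

\section{Introduction}

The study of correlation functions by the algebraic Bethe ansatz rests on closed formulas for scalar
products. In $\mathfrak{gl}_2$-invariant models, the scalar product of two arbitrary Bethe vectors is a sum
over partitions of their parameters \cite{Kor82}. When one vector is on-shell, this exponentially long sum
collapses to a determinant \cite{Sla89}, which makes form factors accessible \cite{KMT99}.

For the XXX chain with a non-diagonal twist, Belliard, Slavnov and Vallet \cite{BSV18} obtained the sum
formula in terms of modified Izergin determinants. Among the problems they left open were the
determinant representation and the passage to higher rank. The first was solved in \cite{BS19}; see also
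\cite{BS21} for an overlap of vectors with different twists.

In higher rank a determinant is not expected when one of the vectors is arbitrary \cite{BPRS12}. One considers instead two
on-shell vectors with suitably related twists. A determinant in the Bethe roots was found in this setting for
$\mathfrak{gl}_3$ \cite{BPRS12}. For $\mathfrak{gl}_N$ chains, separation of variables gives determinants of
$Q$-functions \cite{GLR21,GPR22}, and related formulas for $\mathfrak{su}(4)$ structure constants appear in
\cite{BBLR26}. Much less is known outside type $A$. Liashyk, Pakuliak and Ragoucy constructed off-shell
Bethe vectors for all classical series \cite{LPR26a,LPR26b}, and found the sum formula and the Gaudin norm for
$\mathfrak o_{2n+1}$ \cite{LPR25}. We know of no earlier determinant or Pfaffian formula for the overlap
of two different on-shell vectors of an orthogonal model of general rank.

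In this paper we obtain such a formula. The basic example is the chain \cite{Res85} on $(\CC^N)^{\otimes L}$ with the Hamiltonian
\begin{equation}\label{Ham}
H=\sum_{j=1}^L\Bigl(P_{j,j+1}-\frac{2}{N-2}\,Q_{j,j+1}\Bigr),
\end{equation}
closed by a twist $K\in O(N)$. Here $P$ is the permutation and $Q$ is the contraction with the invariant form.
For $N=6$ and $K=1$ it describes the scalar sector of $\mathcal N=4$ Yang--Mills theory at one loop \cite{MZ03}.
We take $K\in SO(N)$ and a second twist $K'$ such that
\begin{equation}\label{refl}
KK'^{-1}\ \text{is a reflection.}
\end{equation}
Our main result, theorem~\ref{main}, expresses the scalar product of on-shell vectors for $K$ and $K'$ as an
explicit Pfaffian. It covers a generic pair \eqref{refl}, in which case the twists have no common $U(1)$ symmetry.
It also covers a reflection that fixes all basis vectors except the middle ones. The latter case includes $K=1$.
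For even $N$ the twist $K'$ acts on the Dynkin diagram, so the result is not a
consequence of the $\mathfrak{gl}_4$ formulas even for $N=6$.

The identity holds in any finite-dimensional highest weight representation. That the twisted vectors are
eigenvectors is proved here for the chain of vector representations. To prove the identity we translate all
roots of one vector by a common amount. Both sides become rational functions of one variable, and we
compare their poles and their limits. The limits are products of the modified Izergin determinants of \cite{BSV18}.

Section~\ref{S2} fixes the conventions and states the results that we use. The Pfaffian is defined in
section~\ref{S3}. Section~\ref{S4} deals with off-shell scalar products, and section~\ref{S5} with twisted Bethe
vectors. The main theorem is proved in section~\ref{S6}. Appendix~\ref{AA} contains the analysis of the Pfaffian, and
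appendix~\ref{AB} gives a normal form for the pairs \eqref{refl}.

\section{Basic notions}\label{S2}

Let $N\ge5$, $i'=N+1-i$ and $\varkappa=N/2-1$. The group $O(N)$ preserves the form $(v_i,v_j)=\delta_{ij'}$ on $\CC^N$. We use the $R$-matrix
\begin{equation}
R(u)=1+\frac Pu-\frac Q{u+\varkappa},\qquad P=\sum_{i,j}E_{ij}\otimes E_{ji},\qquad Q=\sum_{i,j}E_{ij}\otimes E_{i'j'} .
\end{equation}
The monodromy matrix satisfies $R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v)$. The product
$T^t(u-\varkappa)T(u)$, where $(X^t)_{ij}=X_{j'i'}$, is central \cite{AMR}.

By a \emph{module} we mean a finite-dimensional representation in which $T(u)$ is rational, $T(\infty)=1$, and there are
vectors $\rvec$ and $\lvec$ with $\lvec0\rangle=1$ and
\[
T_{ij}(u)\rvec=0,\quad \lvec T_{ji}(u)=0\quad(i>j),\qquad
T_{ii}(u)\rvec=\lambda_i(u)\rvec,\quad \lvec T_{ii}(u)=\lambda_i(u)\lvec .
\]
The module $V\otimes W$ has the monodromy matrix $T^V(u)T^W(u)$. The \emph{chain} is the module with
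\[
T(u)=R_{01}(u-\theta_1)\cdots R_{0L}(u-\theta_L),\qquad \rvec=v_1^{\otimes L}.
\]
The Lie algebra $\mathfrak o_N$ acts by zero modes: for $i\ne j$ the element $E_{ij}-E_{j'i'}$ acts as $\lim_{u\to\infty}uT_{ji}(u)$.
The twisted transfer matrix $\cT_K(u)=\tr KT(u)$ obeys $g\cT_Kg^{-1}=\cT_{gKg^{-1}}$.

\subsection{Colors and shuffle product}

Put $\ell=\lfloor(N-1)/2\rfloor$. The simple roots are labeled by \emph{colors}. These are $1,\dots,\ell$ for odd $N$, and
$1,\dots,\ell-1,+,-$ for even $N$. The color $i$ has \emph{level} $i$, and the colors $\pm$ have level $\ell$. We set
\[
e_i=E_{i,i+1}-E_{(i+1)',i'},\quad r_i=\frac{\lambda_i}{\lambda_{i+1}},\qquad
e_-=E_{\ell,\ell+2}-E_{(\ell+2)',\ell'},\quad r_-=\frac{\lambda_\ell}{\lambda_{\ell+2}},
\]
and $e_+=e_\ell$, $r_+=r_\ell$. A bar denotes a finite set of colored parameters. We write $\bt^{\,a}$ for its part of
color or level $a$. In particular $\bt^{\,\ell}=\bt^+\cup\bt^-$ for even $N$. We put $\bt^{\,0}=\emptyset$ and $\bt_x=\bt\setminus\{x\}$.
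For $x$ of color $a$ we abbreviate $r_a(x)$ to $r(x)$. A scalar function of one or two parameters, evaluated on sets, means the
product over their elements. Let
\[
f(u,v)=\frac{u-v+1}{u-v},\qquad \ff(u,v)=\frac{u-v+\frac12}{u-v},
\]
so that $f(u,v+1)f(v,u)=1$. For colored parameters define
\begin{equation}
F(x,y)=\begin{cases}
\ff(x,y)&\text{if $N$ is odd and $x,y$ have color $\ell$,}\\
f(x,y)&\text{if $x,y$ have any other common color,}\\
f(y,x)&\text{if the level of $y$ exceeds that of $x$ by one,}\\
1&\text{otherwise.}\end{cases}
\end{equation}
Functions of colored sets form an associative algebra under the shuffle product
\begin{equation}
(\varphi*\phi)(\bt)=\sum_{\bt\Rightarrow\{\bt_\so,\bt_\st\}}F(\bt_\so,\bt_\st)\,\varphi(\bt_\so)\,\phi(\bt_\st).
\end{equation}
The sum runs over all partitions of $\bt$ into two subsets. The function $\one_a$ equals $1$ on one-element sets of color
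$a$ and $0$ on all other sets. The function $\bt\mapsto r(\bt)\varphi(\bt)$ is denoted by $r\varphi$.

\subsection{Off-shell Bethe vectors}

We use the following facts from \cite{LPR26a,LPR26b}. Each module contains vectors $\BB(\bt)$, symmetric in the parameters of each
color, with $\BB(\emptyset)=\rvec$. The weight of $\BB(\bt)$ is that of $\rvec$ lowered by one simple root for each
element of $\bt$. Moreover:
\begin{itemize}
\item[(B1)] For $\bt\neq\emptyset$ the vector $\BB(\bt)$ is given by a finite sum, the same for all modules. Each term is a nonempty product of
operators $T_{ij}(x+h)$, $i<j$, applied to $\rvec$. Its coefficient is a constant times integer powers of factors
$\lambda_i(x+h)$ and $x-y+h$. Here $x,y\in\bt$ and $h\in\hZ$.
\item[(B2)] $e_a\BB=\BB*r\one_a-\one_a*\BB$.
\item[(B3)] $\BB_{V\otimes W}=\BB_V*r_V\BB_W$.
\end{itemize}
These are the recurrence relations, the zero mode action and the coproduct formula of \cite[section~2]{LPR26a}. There the colors
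are numbered from the other end, and a function $\Omega$ stands in place of $F$. After a constant shift of the parameters of each color,
$\Omega/F$ is symmetric. Our vectors are those of \cite{LPR26a} divided by the product of $\Omega/F$ over the pairs in $\bt$,
up to a sign for each parameter.

The dual vector $\CC(\bs)$ is obtained from $\BB(\bs)$ by the antiautomorphism $T_{ij}\mapsto T_{ji}$. It reverses the order of tensor factors and sends
$\cT_K$ to $\cT_{K^T}$, where $K^T$ is the ordinary transpose. For single parameters of the same color, the $RTT$ relation gives
\begin{equation}\label{one}
\CC(y)\BB(x)=\frac{r(y)-r(x)}{x-y}.
\end{equation}
We say that parameters are in \emph{general position} if no two of them differ by an element of $\hZ$. When a module is given, we also
require that $T$ and all $\lambda_i^{-1}$ be regular on $x+\hZ$ for each parameter $x$.

\section{Notation and the Pfaffian}\label{S3}

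Let $\bt$ be a colored set, and let $\bs=\{\bs^1,\dots,\bs^\ell\}$ be a second set. For even $N$ the subset $\bs^\ell$ is \emph{not}
divided into two colors. In the function $F$, its elements are given the color of whichever parameter of level $\ell$ they are paired with.
We fix nonzero numbers $z_1,\dots,z_\ell$. For even $N$ we also fix a number $\omega_y$ for each $y\in\bs^\ell$. Put
\begin{equation}
\mu_i(u)=z_i\,\frac{f(u,\bt^{\,i-1})f(\bt^{\,i},u)}{f(u,\bs^{i-1})f(\bs^{i},u)},\quad
\nu(u)=\frac{\ff(u,\bt^{\,\ell})}{\ff(u,\bs^\ell)},\quad
\nu_+(u)=\frac{f(\bt^+,u)}{f(\bs^\ell,u)},\quad \nu_-(u)=f(\bt^-,u).
\end{equation}

The entries of our matrix are conveniently written as contractions of free fermions. Take anticommuting symbols
$\psi_i(u),\psi_i^*(u)$ for $1\le i\le\ell$, together with $\eta(u)$ for odd $N$ and $\xi(u),\xi^*(u)$ for even $N$.
The contraction is the skew bilinear form whose nonzero values are
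\begin{equation}\label{prop}
\langle\psi_i(u)\psi_i^*(v)\rangle=\langle\xi(u)\xi^*(v)\rangle=\frac1{u-v},\qquad
\langle\eta(u)\eta(v)\rangle=\frac1{u-v-\frac12}+\frac1{u-v+\frac12}.
\end{equation}
It is extended to products by Wick's rule. Set
\[
\chi_i=\psi_{i+1}\ \ (i<\ell),\qquad \chi_\ell(u)=-\nu(u-1)\eta(u),\qquad \chi_+=\xi/\nu_-,\qquad \chi_-=\xi^*/\nu_+ .
\]
We attach two fermions to each parameter. For $x\in\bt$ of color $a$ and level $i$,
\begin{equation}\label{ft}
\alpha_x=\rho_x\,\psi_i^*(x+1),\qquad \beta_x=\psi_i(x)-\chi_a(x),\qquad \rho_x=\Res_{u=x}\mu_i(u).
\end{equation}
For $y\in\bs^i$ with $i<\ell$,
\begin{equation}\label{fs}
\alpha_y=\rho_y\,\psi_{i+1}^*(y),\qquad \beta_y=\psi_{i+1}(y+1)-\psi_i(y+1),\qquad \rho_y=\Res_{u=y}\frac1{\mu_{i+1}(u)}.
\end{equation}
For $y\in\bs^\ell$ and odd $N$,
\begin{equation}\label{fo}
\alpha_y=\rho_y\,\psi_\ell(y+1),\qquad\beta_y=\eta(y+\tfrac12),\qquad \rho_y=\Res_{u=y}\frac1{\nu(u)}.
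\end{equation}
For $y\in\bs^\ell$ and even $N$,
\begin{equation}\label{fe}
\begin{gathered}
\alpha_y=A_y\,\xi^*(y)+\frac{A'_y}{f(y,\bt^-)}\,\psi_\ell(y+1),\qquad \beta_y=\psi_\ell(y+1)-\chi_+(y+1),\\
A_y=\omega_y\frac{f(\bs^\ell_y,y)}{f(y,\bt^+)},\qquad A'_y=\frac{f(y,\bs^\ell_y)}{f(y,\bt^+)}.
\end{gathered}
\end{equation}

\begin{Def}
Let $m=\#\bs+\#\bt$, and let $\phi_1,\dots,\phi_{2m}$ list the pairs $\alpha_x,\beta_x$, $x\in\bs\cup\bt$, one pair after another.
Let $J$ be the skew matrix with $J_{2j-1,2j}=1$ and no other nonzero entries above the diagonal. We define
\begin{equation}\label{defP}
\cP(\bs|\bt)=\Pi(\bs|\bt)\ \Pf_{2m}\bigl(J_{jk}+\langle\phi_j\phi_k\rangle\bigr),
\end{equation}
where
\[
\Pi(\bs|\bt)=\prod_{i=1}^{\ell-1}f(\bs^i,\bt^{\,i})f(\bt^{\,i+1},\bs^i)\times
\begin{cases}2^{\#\bs^\ell}\,\ff(\bs^\ell,\bt^{\,\ell}),&N\text{ odd},\\ f(\bs^\ell,\bt^+),&N\text{ even}.\end{cases}
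\]
\end{Def}

Expansion in $J$ shows that the Pfaffian equals $\langle\prod_x\Theta_x\rangle$, where $\Theta_x=1+\alpha_x\beta_x$.

We also need the two sums
\begin{equation}
\begin{aligned}
\sG_z(\bu|\bv)&=\sum_{\bv\Rightarrow\{\bv_\so,\bv_\st\}}(-z)^{\#\bv_\so}f(\bv_\so,\bu)f(\bv_\st,\bv_\so),\\
\sH_z(\bu|\bv)&=\sum_{\bu\Rightarrow\{\bu_\so,\bu_\st\}}(-z)^{\#\bu_\so}f(\bv,\bu_\so)f(\bu_\so,\bu_\st).
\end{aligned}
\end{equation}
Up to constant factors, these are the two expansions of the modified Izergin determinant $\overline K^{(1/z)}(\bu|\bv)$ given in
\cite[proposition~A.4]{BSV18}. Their equality reads
\begin{equation}\label{GH}
\sG_z(\bu|\bv)=(1-z)^{\#\bv-\#\bu}\,\sH_z(\bu|\bv).
\end{equation}
Finally, put $\gamma_i=z_i/z_{i+1}$ for $i<\ell$, and $\gamma_a=-z_\ell$ for the colors of level $\ell$.

\begin{prop}\label{Pprop}
Let $\bs$ and $\bt$ be generic. Consider $\cP(\bs+\zeta|\bt)$ as a function of $\zeta$, with the numbers $\omega_y$ fixed.

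{\rm(a)} It has poles only where some $y\in\bs+\zeta$ meets some $x\in\bt$ of the same level, and these poles are at most simple.
Let $x$ have color $a$, and let $\hs,\htt$ be the sets $\bs+\zeta$, $\bt$ with $y,x$ removed. Then $(x-y)\cP\to\cR_a\,\cP(\hs|\htt)$, where
\begin{equation}\label{Ra}
\begin{aligned}
\cR_a&=\gamma_aF(x,\hs)F(\htt,x)-F(\hs,x)F(x,\htt),\qquad a\ne\pm,\\
\cR_+&=-z_\ell\,\omega_y\,f(\hs^\ell,x)F(\htt,x)-F(\hs,x)F(x,\htt),\\
\cR_-&=-z_\ell\,f(x,\hs^\ell)F(\htt,x)-\omega_y\,F(\hs,x)F(x,\htt).
\end{aligned}
\end{equation}
For $a=+$, each $\omega_w$ in $\cP(\hs|\htt)$ is replaced by $\omega_wf(x,w)/f(w,x)$. For the other colors it is unchanged.

{\rm(b)} As $\zeta\to\infty$ it tends to $\cP(\bs|\emptyset)\cP(\emptyset|\bt)$, and
\begin{align}
\cP(\emptyset|\bt)&=\prod_{i=1}^\ell\sG_{z_i}(\bt^{\,i-1}|\bt^{\,i}),\label{Pt}\\
\cP(\bs|\emptyset)&=\prod_{i=1}^{\ell-1}\sH_{1/z_{i+1}}(\bs^i|\bs^{i+1})\times
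\begin{cases}2^{\#\bs^\ell},&N\text{ odd},\\ \sum_{\bs^\ell\Rightarrow\{\bs^+,\bs^-\}}\omega(\bs^-)f(\bs^+,\bs^-),&N\text{ even}.\end{cases}\label{Ps}
\end{align}
Here $\omega(\bs^-)=\prod_{y\in\bs^-}\omega_y$.
\end{prop}

The proof is given in appendix~\ref{AA}.

\section{Off-shell scalar products}\label{S4}

In this section both $\bs$ and $\bt$ are ordinary colored sets.

The values of $r$ at points $x_1,\dots,x_p$ in general position may be treated as independent variables. More precisely, the monomials
$\prod_{j\in I}r_V(x_j)$ are linearly independent as functions of the module $V$. Indeed, for each color $a$ and each $\theta$ there is a fundamental module
\cite{AMR} with $r_a(u)=f(u,\theta)$, or $\ff(u,\theta)$ for the short root, and $r_b=1$ for $b\ne a$. So the monomials are distinct characters of the
semigroup of tensor products of these modules, and distinct characters are linearly independent.

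For $\mathfrak o_{2n+1}$, the sum formula and the residues in the next proposition were obtained in \cite{LPR25}. We give one proof for all $N$.
The derivation of the sum formula from the coproduct follows \cite{HLPRS17}.

\begin{prop}\label{off}
There is a polynomial $\cS(\bs|\bt)$ in the variables $r(x)$, $x\in\bs\cup\bt$, such that $\CC(\bs)\BB(\bt)=\cS(\bs|\bt)$ in every module. It has degree at most one
in each variable. Its coefficients are rational functions of $\bs,\bt$, regular in general position.

For generic $\bs,\bt$ and fixed values of the variables $r$, the function $\cS(\bs+\zeta|\bt)$ tends to zero as $\zeta\to\infty$,
unless $\bs=\bt=\emptyset$. It has poles only where some $y\in\bs+\zeta$ meets some $x\in\bt$ of the same color. There
\begin{equation}\label{resS}
(x-y)\,\cS\ \longrightarrow\ \bigl(r(y)-r(x)\bigr)F(\hs,x)F(\htt,x)\,\cS(\hs|\htt)\Big|_{r\to\hat r},\qquad
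\hat r(w)=r(w)\frac{F(x,w)}{F(w,x)} .
\end{equation}
\end{prop}

\begin{proof}
Write $S_V=\CC_V(\bs)\BB_V(\bt)$. It vanishes unless the two sets have the same number of elements of each color. By (B3) and its transpose,
\begin{equation}\label{cop}
S_{V\otimes W}(\bs|\bt)=\sum r_W(\bs_\so)\,r_V(\bt_\st)\,F(\bs_\st,\bs_\so)F(\bt_\so,\bt_\st)\,S_V(\bs_\so|\bt_\so)\,S_W(\bs_\st|\bt_\st).
\end{equation}
A vacuum average depends only on the functions $\lambda_i$, so $S_{V\otimes W}=S_{W\otimes V}$. Separating the terms that contain $S_V(\bs|\bt)$, we find that
\begin{equation}\label{rec}
\bigl(r_W(\bs)-r_W(\bt)\bigr)\,S_V(\bs|\bt)
\end{equation}
is a sum of terms of the following form. Each is a product of $S_V$ for smaller sets, of $S_W$ for the complementary nonempty sets, and of factors $r_V$, $r_W$, $F$ as in \eqref{cop}.

Fix $W$. Induction shows that $S_V$ is a polynomial in the values of $r_V$, of degree at most one in each. By the independence of these values, its coefficients do not
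depend on $W$.

Suppose that $\bs$ and $\bt$ are each in general position and have no common element of the same color. Then a generic fundamental module $W$ of a suitable
color has $r_W(\bs)\neq r_W(\bt)$, and $S_W$ is regular by (B1). By induction the coefficients are regular at such a point. Next,
as $\zeta\to\infty$ we have $r_W(\bs+\zeta)\to1$, and $\CC_W(\bs'+\zeta)\to0$ for $\bs'\ne\emptyset$ by (B1). So \eqref{rec} also gives the decay.

It remains to prove \eqref{resS}. Let $Z(\bs|\bt)$ and $\overline Z(\bs|\bt)$ be the coefficients in $\cS$ of the monomials $r(\bs)$ and $r(\bt)$.
In \eqref{cop}, take the coefficient of $r_V(\bs_\so)r_V(\bt_\st)r_W(\bs_\so)r_W(\bt_\st)$. Only one partition contributes, and therefore
\begin{equation}\label{sum}
\cS(\bs|\bt)=\sum r(\bs_\so)\,r(\bt_\st)\,F(\bs_\st,\bs_\so)F(\bt_\so,\bt_\st)\,Z(\bs_\so|\bt_\so)\,\overline Z(\bs_\st|\bt_\st).
\end{equation}
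We claim that, as $x-y\to0$,
\begin{equation}\label{resZ}
(x-y)Z\to F(\htt,x)F(x,\hs)\,Z(\hs|\htt),\qquad (x-y)\overline Z\to-F(x,\htt)F(\hs,x)\,\overline Z(\hs|\htt).
\end{equation}
For one-element sets this is \eqref{one}. For larger sets we use induction, so that all terms of \eqref{sum} other than the two extreme ones have at most simple poles.
In any module the scalar product is regular at $x=y$. Hence the leading polar coefficient of $\cS$ vanishes when we set $r(y)=r(x)$.
After this substitution, the coefficient of $r(x)r(\hs)$ in \eqref{sum} is
\[
Z(\bs|\bt)+F(y,\hs)F(\htt,x)\,Z(\hs|\htt)\,\overline Z(y|x),
\]
and the coefficient of $r(x)r(\htt)$ is $\overline Z(\bs|\bt)+F(\hs,y)F(x,\htt)Z(y|x)\overline Z(\hs|\htt)$.
So the poles are simple, and \eqref{resZ} holds.

Insert \eqref{resZ} in \eqref{sum}. The pair $y,x$ lies either in $\bs_\so,\bt_\so$ or in $\bs_\st,\bt_\st$. The two cases give the factors $r(y)$ and $-r(x)$.
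In both cases this is multiplied by $F(x,\hs_\so)F(\hs_\st,x)F(\htt_\so,x)F(x,\htt_\st)$. This is \eqref{resS}.
\end{proof}

Let $\mathcal N\subset SO(N)$ be the group of upper unitriangular matrices.

\begin{prop}\label{act}
The assignment $e_a\mapsto\one_a$ defines a multiplicative map $\iota$ from $\mathcal N$ to the shuffle algebra, and
\begin{equation}\label{gB}
g\,\BB=\iota(g^{-1})*\BB*r\iota(g),\qquad g\in\mathcal N .
\end{equation}
Moreover $\iota(\exp we_a)$ equals $w^{\#\bt}$ on sets of color $a$, and vanishes on all other sets.
\end{prop}

\begin{proof}
Let $p(e)$ be a noncommutative polynomial in the $e_a$, homogeneous in each of them. Let $\bt$ have the corresponding number of elements of each color. By (B2), $\lvec p(e)\BB(\bt)$ is a
polynomial in the values of $r$, with top coefficient $p(\one)(\bt)$. Hence every relation among the $e_a$ in the enveloping algebra holds among the $\one_a$, and $\iota$ is well defined.
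Left and right multiplications commute, so exponentiating (B2) gives \eqref{gB}. The last statement is the identity
$\sum_{\pi\in S_p}\prod_{j<k}F(x_{\pi j},x_{\pi k})=p!$ for parameters of one color.
\end{proof}

\section{Twisted Bethe vectors}\label{S5}

\subsection{Bethe equations}

Let $\kappa=\diag(\kappa_1,\dots,\kappa_N)\in SO(N)$, and define $k_a$ by $\kappa e_a\kappa^{-1}=k_ae_a$. As with $r$, we write $k(x)=k_a$ for $x$ of color $a$. Put
\begin{equation}
\kappa'=\Gamma^{-1}\kappa,\qquad \Gamma=\diag(z_1,\dots,z_\ell,\Gamma_0,z_\ell^{-1},\dots,z_1^{-1}).
\end{equation}
The middle block is $\Gamma_0=-1$ for odd $N$, and $\Gamma_0=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$ for even $N$.
When all $z_i=1$, the matrix $\Gamma$ is a reflection.

Let $D$ be either $\kappa$ or $\kappa'^T$. Then $D^{-1}e_aD=c_ae_{\sigma a}$, with $c_a=1/k_a$ for $D=\kappa$ and $c_a=\gamma_a/k_a$ for $D=\kappa'^T$.
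The permutation $\sigma$ is trivial, except when $N$ is even and $D=\kappa'^T$. In that case it exchanges $+$ and $-$, and we call the case \emph{folded}.

The Bethe equations for a set $\bs$ and the twist $D$ are
\begin{equation}\label{BE}
r_a(y)\,F(\bs_y,y)=c_a\,F(y,\bs_y),\qquad y\in\bs^a .
\end{equation}
In the folded case there is a single set $\bs^\ell$, as in section~\ref{S3}, and its equations are instead
\begin{equation}\label{BEf}
r_+(y)r_-(y)\,f(y,\bs^{\ell-1})\,F(\bs_y,y)=c_+c_-\,F(y,\bs_y),\qquad y\in\bs^\ell .
\end{equation}
Equations of this folded type are studied in \cite{FHR}. In the folded case, for a function $\varphi$ of colored sets we define
\begin{equation}\label{nat}
\varphi^\natural(\bs)=\sum_{\bs^\ell\Rightarrow\{\bs^+,\bs^-\}}\omega(\bs^-)f(\bs^+,\bs^-)\,\varphi(\bs^1,\dots,\bs^{\ell-1},\bs^+,\bs^-),\qquad
\omega_y=\frac{r_+(y)f(y,\bs^{\ell-1})}{c_+}.
\end{equation}
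In the other cases $\varphi^\natural=\varphi$. Let $\tau$ be the automorphism $\varphi^\tau(\bt)=c(\sigma\bt)\,\varphi(\sigma\bt)$ of the shuffle algebra, where $\sigma\bt$ is the recolored set.
It sends $\one_a$ to $c_a\one_{\sigma a}$, so that $\iota(g)^\tau=\iota(D^{-1}gD)$.

\begin{prop}\label{cyc}
If $\bs$ satisfies the Bethe equations, then $(\varphi*r\phi)^\natural(\bs)=(\phi^\tau*\varphi)^\natural(\bs)$ for all $\varphi,\phi$.
\end{prop}

\begin{proof}
The product of \eqref{BE} over a subset gives $r(\bs_\st)F(\bs_\so,\bs_\st)=c(\bs_\st)F(\bs_\st,\bs_\so)$. This proves the unfolded cases.

In the folded case write $\bs=\{\bar b,\bs^\ell\}$. A term on the left is given by a partition $\bar b\Rightarrow\{\bar b_\so,\bar b_\st\}$ and a partition of $\bs^\ell$ into four sets.
Let $X_1,X_3$ be the sets of colors $+,-$ in $\varphi$, and let $X_2,X_4$ be those in $\phi$. Write $[1234]=\prod_{j<k}f(X_j,X_k)$, and similarly for other orders. The term has the weight
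\[
[1234]\ \omega(X_3)\omega(X_4)\,r_+(X_2)r_-(X_4)\,r(\bar b_\st)\,F(\bar b_\so,\bar b_\st)\,f(X_2\cup X_4,\bar b_\so^{\,\ell-1}).
\]
By \eqref{BE}, \eqref{nat} and \eqref{BEf}, respectively,
\begin{gather*}
r(\bar b_\st)F(\bar b_\so,\bar b_\st)=c(\bar b_\st)F(\bar b_\st,\bar b_\so)f(\bs^\ell,\bar b_\st^{\,\ell-1}),\qquad
r_+(X_2)f(X_2,\bs^{\ell-1})=c_+^{\#X_2}\omega(X_2),\\
[1234]\,\omega(X_4)\,r_-(X_4)f(X_4,\bs^{\ell-1})=c_-^{\#X_4}[4123].
\end{gather*}
So the weight equals
\[
c(\bar b_\st)\,c_+^{\#X_2}c_-^{\#X_4}\ [4123]\ \omega(X_2)\omega(X_3)\,F(\bar b_\st,\bar b_\so)\,f(X_1\cup X_3,\bar b_\st^{\,\ell-1}).
\]
This is the weight of the term on the right in which $\phi^\tau$ has the sets $X_4,X_2$ of colors $+,-$.
\end{proof}

The folded case is not covered by the usual Bethe ansatz, so we check the eigenvector property. The argument is the familiar one for the quantized
Knizhnik--Zamolodchikov operators \cite{TV}.

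\begin{prop}\label{eig}
Consider the chain with $\theta_i-\theta_j\notin\hZ$ for $i\ne j$. Let $\bs$ be a solution of the Bethe equations in general position.
Then $\cT_D(u)\BB^\natural(\bs)$ is proportional to $\BB^\natural(\bs)$ for all $u$. The same holds for arbitrary $\theta_j$ if the solution is isolated.
\end{prop}

\begin{proof}
Write the chain as $U\otimes W$, where $U$ is the first site. Let $X=T_{1W}(\theta_1)$ be the monodromy matrix of $W$ with auxiliary space $U$, and put $Y=XD_1$.
The residue of $\cT_D$ at $u=\theta_1$ is $Y$. The residue at $u=\theta_1-\varkappa$ is $-D_1^{-1}T^t_{1W}(\theta_1-\varkappa)$, which is a multiple of $Y^{-1}$.

In $U$ we have $r_1(u)=f(u,\theta_1)$, and the other $r_a$ equal $1$. The only singular vector of $U$ is $v_1$, so (B2) determines $\BB_U$ recursively.
The functions $\BB_U^\tau$ and $D\BB_U/D_{11}$ obey the same recursion, and hence they coincide. Now (B3) and proposition~\ref{cyc} give
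\[
\BB^\natural_{W\otimes U}=\bigl(\BB_W*r\,(r_U^{-1}\BB_U)\bigr)^\natural=\frac{(\BB_U^\tau*r_U\BB_W)^\natural}{f(\bs^1,\theta_1)}
=\frac{D_1\BB^\natural_{U\otimes W}}{D_{11}f(\bs^1,\theta_1)} .
\]
By the $RTT$ relation, $X$ is a homomorphism $W\otimes U\to U\otimes W$. It multiplies the vacuum by $\lambda_1^W(\theta_1)$, so
$X\BB_{W\otimes U}=\lambda_1^W(\theta_1)\BB_{U\otimes W}$. Therefore
\begin{equation}\label{Y}
Y\,\BB^\natural=D_{11}\,\lambda_1^W(\theta_1)f(\bs^1,\theta_1)\,\BB^\natural .
\end{equation}
Any site can be moved to the first place by $R$-matrices, which are isomorphisms of modules. Thus every residue of $\cT_D(u)$ preserves the line of $\BB^\natural$.
All poles are simple and $\cT_D(\infty)$ is a scalar, so the first claim follows. An isolated solution persists under small changes of the $\theta_j$, and
this gives the second.
\end{proof}

By transposition, $\CC^\natural(\bs)$ is a left eigenvector of $\cT_{\kappa'}$. From now on $\bt$ solves the Bethe equations for $\kappa$,
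and $\bs$ solves those for $\kappa'^T$.

\subsection{Non-commuting twists}

Assume that all $z_i\ne1$. Put $\sx_i(w)=\exp we_i$, except that $\sx_\ell(w)=\exp w(e_++e_-)$ for even $N$. Define $M_i,M_i'\in\mathcal N$ by descending recursion:
\begin{equation}\label{MM}
\begin{aligned}
M_\ell&=\sx_\ell(1-z_\ell),& M_i&=\sx_i(-z_{i+1}q_i)\,M_{i+1}\,\sx_i(q_i),\qquad q_i=\frac{1-z_i}{1-z_{i+1}},\\
M'_\ell&=\sx_\ell\Bigl(\frac2{N-2\ell}\Bigr),& M'_i&=\sx_i(-1/z_{i+1})\,M'_{i+1}\,\sx_i(1).
\end{aligned}
\end{equation}
Our twists are
\begin{equation}\label{KK}
K=M_1\kappa,\qquad K'=M_1'^{\,T}\kappa'.
\end{equation}

\begin{prop}\label{normal}
The matrix $KK'^{-1}$ is a reflection. Conversely, let $K\in SO(N)$ and $K'\in O(N)$ satisfy \eqref{refl} and have no common eigenvalue. Then they are
simultaneously $SO(N)$-conjugate to a pair \eqref{KK}.
\end{prop}

This is proved in appendix~\ref{AB}. Assume further that $\kappa$ and $\kappa'$ each have distinct eigenvalues. Then $1-\mathrm{Ad}\,D$ is invertible on the Lie algebra
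of $\mathcal N$. Solving step by step along the central series, we find unique $g,g'\in\mathcal N$ with
\[
K=g\kappa g^{-1},\qquad K'^T=g'\kappa'^Tg'^{-1}.
\]
The on-shell Bethe vectors of $\cT_K$ and $\cT_{K'}$ are
\begin{equation}\label{Psi}
\Psi(\bt)=k(\bt)\,g\,\BB(\bt),\qquad \Psi'(\bs)=\CC^\natural(\bs)\,g'^T .
\end{equation}
We first compute their overlaps with the vacuum.

\begin{prop}\label{vac}
The Bethe equations imply
\[
k(\bt)\bigl(\iota(g^{-1})*r\iota(g)\bigr)(\bt)=\cP(\emptyset|\bt),\qquad
\bigl(\iota(g'^{-1})*r\iota(g')\bigr)^\natural(\bs)=\cP(\bs|\emptyset).
\]
\end{prop}

\begin{proof}
By proposition~\ref{cyc} the left-hand sides are
\[
k(\bt)\,\iota(\kappa^{-1}g\kappa g^{-1})(\bt)=\iota(M_1)(\bt),\qquad
\iota\bigl((\kappa'^T)^{-1}g'\kappa'^Tg'^{-1}\bigr)^\natural(\bs)=\iota(M_1')^\natural(\bs).
\]
Suppose that $X\in\mathcal N$ involves only generators of level greater than $i$. The definition of the shuffle product and proposition~\ref{act} give
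\[
\iota\bigl(\sx_i(-zq)\,X\,\sx_i(q)\bigr)(\bt)=q^{\#\bt^{\,i}}\,\sH_z(\bt^{\,i}|\bt^{\,i+1})\ \iota(X)(\bt\setminus\bt^{\,i}).
\]
Also $\iota(\sx_\ell(w))$ equals $w^{\#\bt}$ on sets of level $\ell$. For $M_1'$ this yields \eqref{Ps} at once. For $M_1$ we obtain
\[
\iota(M_1)(\bt)=(1-z_\ell)^{\#\bt^{\,\ell}}\prod_{i<\ell}q_i^{\#\bt^{\,i}}\,\sH_{z_{i+1}}(\bt^{\,i}|\bt^{\,i+1}),
\]
which equals \eqref{Pt} by \eqref{GH}.
\end{proof}

\section{Scalar product of twisted Bethe vectors}\label{S6}

\begin{thm}\label{main}
Let $N\ge5$ and consider any module. Let $\bt$ and $\bs$ solve the Bethe equations for $\kappa$ and $\kappa'^T$, with $\bs\cup\bt$ in general position.
Let $\cP$ be the Pfaffian \eqref{defP}, with $\omega_y$ given by \eqref{nat} when $N$ is even.

{\rm(i)} Suppose that all $z_i\ne1$, and that $\kappa$ and $\kappa'$ each have distinct eigenvalues. Then the Bethe vectors \eqref{Psi} for the twists \eqref{KK} satisfy
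\begin{equation}\label{res1}
\Psi'(\bs)\,\Psi(\bt)=\cP(\bs|\bt).
\end{equation}
The cardinalities of the sets are arbitrary.

{\rm(ii)} Suppose that all $z_i=1$ and that $\#\bs^i=\#\bt^{\,i}$ for $i=1,\dots,\ell$. Then, for any $\kappa$,
\begin{equation}\label{res2}
k(\bt)\ \CC^\natural(\bs)\,\BB(\bt)=\cP(\bs|\bt).
\end{equation}
\end{thm}

\begin{proof}
(i) Apply \eqref{gB} and its transpose. For colored sets we get
\begin{equation}\label{big}
\CC(\bs)g'^Tg\BB(\bt)=\sum\mathcal W_{g'}(\bs_1,\bs_2,\bs_3)\,\mathcal W_g(\bt_1,\bt_2,\bt_3)\ \cS(\bs_2|\bt_2).
\end{equation}
The sum runs over partitions of each set into three subsets, and
\[
\mathcal W_g(\bt_1,\bt_2,\bt_3)=\iota(g^{-1})(\bt_1)\ r(\bt_3)\,\iota(g)(\bt_3)\ F(\bt_1,\bt_2)F(\bt_1,\bt_3)F(\bt_2,\bt_3).
\]
Apply $\natural$ in $\bs$ and multiply by $k(\bt)$. Then eliminate all values of $r$ by the Bethe equations. In the folded case, for $y\in\bs^\ell$, this means
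\begin{equation}\label{rpm}
r_+(y)=\frac{c_+\omega_y}{f(y,\bs^{\ell-1})},\qquad r_-(y)=\frac{c_-F(y,\bs_y)}{\omega_yF(\bs_y,y)}.
\end{equation}
The result is a rational function $\cO(\bs|\bt)$ of the free variables $\bs,\bt,\omega_y$. It is regular in general position when all $\omega_y\neq0$, and it
specializes to $\Psi'(\bs)\Psi(\bt)$. We prove that $\cO=\cP$ by induction on $\#\bs+\#\bt$. For empty sets both sides equal $1$.

Take generic $\bs,\bt$, and replace $\bs$ by $\bs+\zeta$ at fixed $\omega_y$. The substituted values of $r$ depend only on differences within $\bs$ or within $\bt$. The same is true of
the weights $\mathcal W$ and of the weights in \eqref{nat}. So $\zeta$ enters only through the factors $\cS$, and proposition~\ref{off} applies.

As $\zeta\to\infty$, only the terms with $\bs_2=\bt_2=\emptyset$ survive. By proposition~\ref{vac}, $\cO$ tends to $\cP(\bs|\emptyset)\cP(\emptyset|\bt)$. This is
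also the limit of $\cP$.

The poles of $\cO$ are simple, and occur only where $y\in\bs+\zeta$ meets $x\in\bt$ of the same level. Let $x$ have color $a$. The singular terms of \eqref{big} have $x\in\bt_2$ and
$y\in\bs_2^a$. In $\mathcal W_g$ the parameter $x$ contributes $F(\bt_1,x)F(x,\bt_3)$. Together with the factor $F(\htt_2,x)$ from \eqref{resS}, this gives $F(\htt,x)$
and changes $r(\bt_3)$ into $\hat r(\bt_3)$. The same happens for $\bs$. Thus \eqref{big} obeys the residue formula \eqref{resS}.

In the folded case we must still sum with the weights \eqref{nat}. For $a=+$, the factors of these weights and of \eqref{resS} that couple $y$ to $\hs^\ell$ are
\[
f(x,\bs^-)\,f(\hs^+,x)=f(\hs^\ell,x)\prod_{w\in\bs^-}\frac{f(x,w)}{f(w,x)} .
\]
The last product is absorbed by the change $\omega_w\to\omega_wf(x,w)/f(w,x)$. For $a=-$ the corresponding factor is $\omega_yf(\bs^+,x)f(\hs^-,x)=\omega_yf(\hs^\ell,x)$.

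In all cases the values $\hat r$ are those prescribed by \eqref{BE} and \eqref{rpm} for the sets $\hs$ and $\htt$, with $\omega$ changed as above when $a=+$. Hence
\[
(x-y)\,\cO\ \longrightarrow\ k_a\bigl(r_a(y)-r_a(x)\bigr)F(\hs,x)F(\htt,x)\ \omega_y^{\,\delta_{a,-}}\ \cO(\hs|\htt).
\]
Substitute $k_ar_a(x)F(\htt,x)=F(x,\htt)$, and express $r_a(y)$ by \eqref{BE} or \eqref{rpm} with $k_ac_a=\gamma_a$. The factor in front of $\cO(\hs|\htt)$ becomes
exactly $\cR_a$ of \eqref{Ra}.

By proposition~\ref{Pprop} and the induction hypothesis, $\cO-\cP$ is a rational function of $\zeta$ that has no poles and vanishes at infinity. It is therefore zero.

(ii) Repeat the argument with $g=g'=1$. The removal of a colliding pair preserves the condition on the cardinalities. For nonempty sets, $\cO\to0$ as $\zeta\to\infty$ by
proposition~\ref{off}. Also $\cP\to0$, because the lowest nonempty level of $\bt$ contributes to \eqref{Pt} the factor $\sG_1(\emptyset|\bt^{\,i})=0$.
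\end{proof}

\begin{rmk}
By proposition~\ref{normal}, part (i) applies to a generic pair of twists that differ by a reflection. For odd $N$ the Pfaffian depends on the model only through the roots, and on the
twists only through the ratios $z_i=\kappa_i/\kappa_i'$. For even $N$ it also contains the values $r_+(y)$, $y\in\bs^\ell$, which equal $1$ for the chain.
\end{rmk}

\begin{rmk}
As an illustration of (ii), let $N$ be odd, and let $\bt=\{x\}$ and $\bs=\{y\}$ have color $\ell$. With $\eps=x-y$, formula \eqref{defP} reads
\[
\cP=\frac{2\eps-1}{\eps}\Bigl(-\frac1{\eps-1}+\frac1{(2\eps-1)(\eps-1)}\Bigr)=-\frac2\eps .
\]
This agrees with \eqref{one}, since $k_\ell r(x)=1$ and $k_\ell r(y)=-1$.
\end{rmk}

The theorem gives the form factors of the string operator built from the reflection. In case (ii) we put $K=\kappa$, $K'=\kappa'$, $\Psi=k(\bt)\BB(\bt)$ and $\Psi'=\CC^\natural(\bs)$.

\begin{cor}
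Consider the homogeneous chain, $\theta_j=\theta$. Let $\bt$ and $\bs$ in theorem~\ref{main} be isolated solutions, and let $\Sigma_j$ be the reflection $K'^{-1}K$ acting at the site $j$.
Then, for $1\le p\le L$,
\begin{equation}
\Psi'(\bs)\ \Sigma_1\cdots\Sigma_p\ \Psi(\bt)=\Bigl(z_1\,\frac{f(\bt^1,\theta)}{f(\bs^1,\theta)}\Bigr)^p\,\cP(\bs|\bt).
\end{equation}
\end{cor}

\begin{proof}
The value of $(u-\theta)^L\cT_K(u)$ at $u=\theta$ is $Y_K=P_{12}\cdots P_{1L}K_1$, and $Y_{K'}^{-p}Y_K^p=\Sigma_1\cdots\Sigma_p$. By the homogeneous limit of \eqref{Y},
the eigenvalue of $Y_K$ on $\Psi$ is $\kappa_1f(\bt^1,\theta)$, and that of $Y_{K'}$ on $\Psi'$ is $\kappa_1'f(\bs^1,\theta)$.
\end{proof}

\section*{Conclusion}

We have shown that the overlap of two on-shell $O(N)$ Bethe vectors is one Pfaffian when their twists differ by a reflection. It can be evaluated in a number of operations cubic
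in the number of roots, whatever the rank. This may be compared with the formula of Kostov and Matsuo \cite{KM12}, which writes the Slavnov scalar product as one determinant indexed by
the roots of both vectors.

Since $\det K=-\det K'$, our formula does not give matrix elements between two eigenvectors of the same transfer matrix. It is suited to the expansion of the correlation function
$\langle\Sigma_1\cdots\Sigma_p\rangle$ over the eigenvectors of the reflected chain. For the periodic chain \eqref{Ham} this function describes the parity of the number of sites of an interval that are in a given
state. Such an expansion also requires completeness and the norms of the folded vectors, which we have not considered. It would be interesting to carry it out, and to
find the trigonometric version of \eqref{defP}.

\appendix

\section{Properties of the Pfaffian}\label{AA}

Here we prove proposition~\ref{Pprop}, using $\cP=\Pi\,\langle\prod\Theta_x\rangle$.

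\subsection{Poles}

For generic $\bs,\bt$ and any $\zeta$, at most one pair $x\in\bt$, $y\in\bs+\zeta$ has its difference $\eps=x-y$ in $\hZ$. A singularity can then come only from $\Pi$, from the
coefficients in $\Theta_x$ and $\Theta_y$, or from contractions between $\Theta_x$ and $\Theta_y$. We expand the singular contractions by Wick's rule and record the resulting behavior of
$\Theta_x\Theta_y$. The product of two copies of one fermion at nearby points vanishes to first order in their distance. A hat on a function means that the factors containing $x$ and $y$ are omitted.

By \eqref{ft}--\eqref{fe}, the pair interacts only if the level of $x$ equals that of $y$ or exceeds it by one. This leaves five cases. In cases 2, 3 and 4, as $\eps\to0$,
\begin{equation}\label{Pi0}
\eps\,\Pi\to-F(\hs,x)F(x,\htt)\,\Pi(\hs|\htt).
\end{equation}
In these three cases the remaining $\Theta$ tend to those of the sets $\hs,\htt$, because the factors containing $x$ and $y$ cancel in $\mu_j$, $\nu$, $\nu_+$ and $A'_w$. In case 4 the coefficient $A_w$ keeps
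the factor $f(x,w)/f(w,x)$, which is the stated change of $\omega_w$.

\medskip\noindent{\bf 1. $x\in\bt^{\,i+1}$, $y\in\bs^i$.}
The prefactor contains $f(x,y)$. Both $\rho_x$ and $\rho_y$ contain $1/f(x,y)=\eps/(\eps+1)$.
At $\eps=-1$ the fermions in $\alpha_x$ and $\alpha_y$ coincide. So $\Theta_x\Theta_y$ has at most a simple pole, which the prefactor cancels.

At $\eps\to0$ we have $\rho_x\sim-\eps\hat\mu_{i+1}(x)$ and $\rho_y\sim\eps/\hat\mu_{i+1}(x)$. The only singular contractions are $\langle\alpha_x\beta_y\rangle=\rho_x/\eps$ and
$\langle\beta_x\alpha_y\rangle=\rho_y/\eps$. Thus
\[
\Theta_x\Theta_y=1+\frac{\rho_x\rho_y}{\eps^2}+O(\eps)=O(\eps),
\]
and the pole of the prefactor is canceled.

\medskip\noindent{\bf 2. $x\in\bt^{\,i}$, $y\in\bs^i$, $i<\ell$.}
The prefactor contains $f(y,x)$. Both $\rho_x$ and $\rho_y$ contain $1/f(y,x)=\eps/(\eps-1)$. At $\eps=1$ we have $\beta_x=-\beta_y$, so there is no pole, as in case 1.

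At $\eps\to0$ we have $\rho_x\sim\eps\hat\mu_i(x)$ and $\rho_y\sim-\eps/\hat\mu_{i+1}(x)$. The singular contractions are $\langle\alpha_x\beta_y\rangle=-\rho_x/\eps$ and $\langle\beta_x\alpha_y\rangle=-\rho_y/\eps$. Hence
\[
\Theta_x\Theta_y\to1-\frac{\hat\mu_i(x)}{\hat\mu_{i+1}(x)}=1-\gamma_i\frac{F(\htt,x)F(x,\hs)}{F(x,\htt)F(\hs,x)} .
\]
Together with \eqref{Pi0} this gives $\cR_i$.

\medskip\noindent{\bf 3. $N$ odd, $x\in\bt^{\,\ell}$, $y\in\bs^\ell$.}
The prefactor contains $2\ff(y,x)=(2\eps-1)/\eps$, and
\[
\rho_x=\hat\mu_\ell(x)\frac{\eps}{1-\eps},\qquad \nu(x-1)=\hat\nu(x-1)\frac{\eps-1}{2\eps-1},\qquad \rho_y=\frac1{\hat\nu(y)}\,\frac{\eps}{2\eps-1}.
\]
The contractions between $\Theta_x$ and $\Theta_y$ are $\langle\psi_\ell^*(x+1)\psi_\ell(y+1)\rangle=1/\eps$ and $\langle\eta(x)\eta(y+\frac12)\rangle=1/\eps+1/(\eps-1)$.

At $\eps=\frac12$ the only term with a double pole contains $\eta(x)\eta(y+\frac12)$, which vanishes. The remaining simple pole is canceled by the prefactor.

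At $\eps=1$ the coefficient $\rho_x$ has a simple pole. But $\nu(x-1)\rho_y\sim\eps-1$, so that
\[
\beta_x\Theta_y\to\psi_\ell(x)-\lim\nu(x-1)\rho_y\,\langle\eta(x)\eta(y+\tfrac12)\rangle\,\psi_\ell(y+1)=0 .
\]
Hence there is no pole.

At $\eps\to0$ the double contraction equals $-\rho_x\rho_y\nu(x-1)/\eps^2$. Using $f(w,x)\ff(x-1,w)=\ff(w,x)$, we get
\[
\Theta_x\Theta_y\to1+\frac{\hat\mu_\ell(x)\hat\nu(x-1)}{\hat\nu(x)}=1+z_\ell\frac{F(\htt,x)F(x,\hs)}{F(x,\htt)F(\hs,x)} .
\]
Together with \eqref{Pi0} this gives $\cR_\ell$.

\medskip\noindent{\bf 4. $N$ even, $x\in\bt^+$, $y\in\bs^\ell$.}
The prefactor contains $f(y,x)$. Both $\alpha_x$ and $\alpha_y$ contain $1/f(y,x)$. At $\eps=1$ we have $\beta_x=\beta_y$, so there is no pole.

At $\eps\to0$ we have $\rho_x\sim\eps\hat\mu_\ell(x)$ and $A_y\sim-\eps\,\omega_yf(\hs^\ell,x)/f(x,\htt^+)$. The only double contraction is
$\langle\alpha_x\beta_y\rangle\langle\beta_x\alpha_y\rangle=-\rho_xA_y/(\eps^2\nu_-(x))$. Hence
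\[
\Theta_x\Theta_y\to1+\frac{z_\ell\,\omega_y\,F(\htt,x)}{f(x,\bs^{\ell-1})F(x,\htt)} .
\]
Together with \eqref{Pi0} this gives $\cR_+$.

\medskip\noindent{\bf 5. $N$ even, $x\in\bt^-$, $y\in\bs^\ell$.}
The prefactor does not depend on $\eps$. Write $\psi=\psi_\ell$. Then
\begin{align*}
\Theta_x&=1+\tilde\rho\,\psi^*(x+1)\bigl(\nu_+(x)\psi(x)-\xi^*(x)\bigr),\qquad \tilde\rho=-\frac{z_\ell F(\htt,x)}{f(x,\bs^{\ell-1})},\\
\Theta_y&=1+A_y\,\xi^*(y)\psi(y+1)-A_yf(y,\bt^-)\,\xi^*(y)\xi(y+1)+A'_y\,\xi(y+1)\psi(y+1).
\end{align*}
The coefficient $\nu_+(x)$ vanishes at $\eps=0$, and has a pole with residue $A'_y$ at $\eps=1$. The coefficient $f(y,\bt^-)$ has a pole at $\eps=0$ and vanishes at $\eps=1$. The contractions between $\Theta_x$ and $\Theta_y$ are
$\langle\psi^*(x+1)\psi(y+1)\rangle=1/\eps$ and $\langle\xi^*(x)\xi(y+1)\rangle=1/(\eps-1)$.

At $\eps=1$ we have $\psi(x)\Theta_y=\psi(x)$. So the residue of $\Theta_x\Theta_y$ is
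\[
\tilde\rho\,\psi^*(x+1)\bigl(A'_y\psi(x)-A'_y\psi(y+1)\bigr)=0 .
\]

At $\eps\to0$ the terms containing $\nu_+(x)$ or $\xi^*(x)\xi^*(y)$ are regular. The others give
\begin{equation}\label{ins}
\eps\,\Theta_x\Theta_y\to\bigl(A_yf(x,\htt^-)-\tilde\rho A'_y\bigr)\,\xi^*(x)\xi(x+1).
\end{equation}
By the Cauchy determinant formula, inserting $\xi^*(x)\xi(x+1)$ in an average multiplies it by $-1$ and makes the substitution
\[
\xi(u)\to f(x,u)\,\xi(u),\qquad \xi^*(u)\to\xi^*(u)/f(x,u).
\]
At $\eps=0$ we have $\mu_j=\hat\mu_j$, $\nu_-(u)=\hat\nu_-(u)f(x,u)$ and $\nu_+(u)=\hat\nu_+(u)/f(x,u)$. For $w\in\hs^\ell$ we also have $A_w=\hat A_wf(x,w)$ and $A'_w=\hat A'_wf(w,x)$.
Since $f(w,x)f(x,w+1)=1$, the substitution turns every remaining $\Theta$ into that of the sets $\hs,\htt$, with the same $\omega$. Finally,
$\Pi=f(x,\bt^+)f(x,\bs^{\ell-1})\,\Pi(\hs|\htt)$ at $\eps=0$, and
\[
f(x,\bt^+)f(x,\bs^{\ell-1})\bigl(\tilde\rho A'_y-A_yf(x,\htt^-)\bigr)=\cR_- .
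\]
This proves part (a).

\subsection{Limit at infinity}

As $\zeta\to\infty$, the contractions between the two sets tend to zero. The factors $f$ and $\ff$ that couple the two sets tend to $1$. Therefore $\cP\to\cP(\bs|\emptyset)\cP(\emptyset|\bt)$.

Let $\bs=\emptyset$. The fermions $\alpha_x$ do not contract with each other, so in a nonzero term each $\beta$ is contracted with an $\alpha$. The Pfaffian thus equals
$\det(\delta_{xw}+\langle\alpha_x\beta_w\rangle)$. This matrix is block triangular with respect to the levels. Its diagonal blocks are
\[
\delta_{xw}+\frac{\rho_x}{x-w+1},\qquad \rho_x=-z_if(x,\bt^{\,i-1})f(\bt^{\,i}_x,x),\qquad x,w\in\bt^{\,i}.
\]
Expand in principal minors, and use the Cauchy determinant $\det\bigl(1/(x-w+1)\bigr)=\prod_{x\ne w}f(x,w)^{-1}$. The block gives $\sG_{z_i}(\bt^{\,i-1}|\bt^{\,i})$, which proves \eqref{Pt}.

Let $\bt=\emptyset$. For $y$ of level less than $\ell$, each term of $\alpha_y\beta_y$ contains one $\psi^*$ and one $\psi$. For $y$ of level $\ell$ it contains no $\psi^*$. So the terms of level $\ell$ that contain $\psi_\ell$ do not
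contribute. The levels $i<\ell$ again give a block triangular determinant, with diagonal blocks
\[
\delta_{yw}+\frac{\rho_y}{y-w-1},\qquad \rho_y=\frac{f(y,\bs^i_y)f(\bs^{i+1},y)}{z_{i+1}},\qquad y,w\in\bs^i.
\]
Such a block gives $\sH_{1/z_{i+1}}(\bs^i|\bs^{i+1})$. For odd $N$, level $\ell$ contributes only the factor $2^{\#\bs^\ell}$ of $\Pi$. For even $N$ it contributes
\[
\Bigl\langle\prod_{y\in\bs^\ell}\bigl(1-\omega_yf(\bs^\ell_y,y)\,\xi^*(y)\xi(y+1)\bigr)\Bigr\rangle=\sum_{\bs^\ell\Rightarrow\{\bs^+,\bs^-\}}\omega(\bs^-)f(\bs^+,\bs^-).
\]
This proves \eqref{Ps}. \qed

\section{Twists that differ by a reflection}\label{AB}

Here we prove proposition~\ref{normal}. We have $KK'^{-1}=\Sigma$, where $\Sigma(z_1,\dots,z_\ell)=M_1\Gamma(M_1'^{\,T})^{-1}$. This matrix is orthogonal and has determinant $-1$. So it suffices to show that
$\Sigma-1$ has rank at most one, and we may take the $z_i$ generic. We use induction on $\ell$, starting from $N=3,4$, where \eqref{MM} still makes sense.

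For $N=3$, with $w=1-z_1$, one finds
\[
M_1\Gamma-M_1'^{\,T}=\begin{pmatrix}-w\\-2\\2\end{pmatrix}\begin{pmatrix}1&1&\dfrac{w}{2z_1}\end{pmatrix}.
\]
For $N=4$, the vector $v_2-v_3$ is fixed by $M_1$, $\Gamma$ and $M_1'^{\,T}$. In the basis $v_1$, $(v_2+v_3)/\sqrt2$, $v_4$ of its orthogonal complement, these matrices become those for $N=3$ after conjugation by
$\diag(1/\sqrt2,1,\sqrt2)$.

Let $\ell\ge2$, and write $\sx=\sx_1$, $\sy=\sx_1^T$, $q=q_1$. Then
\[
\Sigma=\sx(-z_2q)\,M_2\ \sx(q)\,\Gamma\,\sy(1/z_2)\ (M_2'^{\,T})^{-1}\,\sy(-1).
\]
Put $p=z_1+q=(1-z_1z_2)/(1-z_2)$. Consider the subgroup $GL(2)$ that acts on $v_1,v_2$, and dually on $v_N,v_{N-1}$. In this subgroup, with $h=\diag(p,1/p)$,
\[
\sx(q)\diag(z_1,z_2)\,\sy(1/z_2)=\sy(1/p)\,h\,\diag(1,z_1z_2)\,\sx(qz_2/p).
\]
The matrix $M_2$ commutes with $\sy$, and $M_2'^{\,T}$ commutes with $\sx$. The matrix $h^{-1}M_2h$ is obtained from $M_2$ by replacing $z_2$ with $z_1z_2$, while $M_2'$ does not depend on $z_2$. Therefore
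\[
\Sigma(z_1,\dots,z_\ell)=\sx(-z_2q)\,\sy(1/p)\,h\ \ \Sigma(z_1z_2,z_3,\dots,z_\ell)\ \ \sx(qz_2/p)\,\sy(-1),
\]
where the middle factor lies in the subgroup $O(N-2)$ fixing $v_1$ and $v_N$. Since $p-z_2q=1$, the two outer products are inverse to each other. This completes the induction.

For the converse, note that the spectrum of $K$ is that of some $\kappa$. Since $\det K'=-1$, the spectrum of $K'$ is that of some $\kappa'$. The spectra are disjoint, so all $z_i\neq1$.

We use Levelt's theorem \cite[proposition~3.3 and theorem~3.5]{BH}. It states that two invertible matrices with disjoint spectra, whose difference has rank one, act irreducibly, and are determined by their characteristic
polynomials up to simultaneous conjugation in $GL(N)$. So the given pair is conjugate to \eqref{KK}. By irreducibility the invariant form is unique up to a scalar, so the conjugating matrix can be chosen in $O(N)$.

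For odd $N$, multiplication by $-1$ brings this matrix into $SO(N)$ if necessary. For even $N$ we may compose it with the exchange of $v_{\ell+1}$ and $v_{\ell+2}$. This exchange preserves $M_1$, $M_1'$ and $\Gamma$, and only
swaps two eigenvalues of $\kappa$. \qed

\end{document}
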